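\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbf A}
\newcommand{\F}{\mathbf F}
\newcommand{\ba}{\mathbf a}
\newcommand{\bff}{\mathbf f}
\newcommand{\bn}{\mathbf n}
\newcommand{\M}{\mathrm M}
\newcommand{\calM}{\mathcal M}
\newcommand{\calD}{\mathcal D}
\newcommand{\HH}{\mathcal H^{n-1}}
\newcommand{\e}{\varepsilon}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title{Global gradient estimates for unbounded solutions of quasilinear elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

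\begin{document}
\maketitle

\begin{abstract}
We consider the Dirichlet problem for $p$-Laplace type equations $\div\A(x,u,\nabla u)=\div\F$ in Reifenberg flat domains of $\R^n$. We prove gradient estimates in weighted Morrey spaces with no bound on the solution and no continuity of $\A$ in $u$, provided that $\A$ has small BMO oscillation in $x$, measured uniformly in $u$. In $L^q$ they hold for $p\le q\le p+1$ in every dimension, whatever the ellipticity ratio, and for all $q\ge p$ in the plane. Under the customary hypotheses, in which $\A$ is uniformly continuous in $u$ and has small oscillation for each fixed $u$, we show that boundedness of the solution can be dropped from the $W^{1,q}$ theory, $q>p$, if and only if $q\ge n$.
\end{abstract}

\section{Introduction}

This paper concerns global gradient estimates for the problem
\begin{equation}\label{ME}
\div\A(x,u,\nabla u)=\div\F\quad\text{in }\Omega,\qquad u=\psi\quad\text{on }\partial\Omega.
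\end{equation}
Here $\Omega\subset\R^n$, $n\ge2$, is a bounded domain, $1<p<\infty$, $\psi\in W^{1,p}(\Omega)$ and $\F\in L^{p'}(\Omega;\R^n)$. Weak solutions belong to $\psi+W_0^{1,p}(\Omega)$. The field $\A:\Omega\times\R\times\R^n\to\R^n$ is Borel measurable, vanishes at $\xi=0$, is differentiable in $\xi\neq0$, and always satisfies
\begin{align}
&\langle\partial_\xi\A(x,z,\xi)\eta,\eta\rangle\ge\Lambda^{-1}|\xi|^{p-2}|\eta|^2,\label{S1}\\
&|\A(x,z,\xi)|+|\xi|\,|\partial_\xi\A(x,z,\xi)|\le\Lambda|\xi|^{p-1}.\label{S2}
\end{align}
Only where we say so do we assume that, for a nondecreasing $\omega$ with $\omega(0+)=0$,
\begin{equation}\label{S3}
|\A(x,z_1,\xi)-\A(x,z_2,\xi)|\le\Lambda|\xi|^{p-1}\omega(|z_1-z_2|).
\end{equation}

For bounded solutions, interior $W^{1,q}$ estimates are due to Nguyen and Phan \cite{NP}, and global ones with $\psi=0$ to Byun, Palagachev and Shin \cite{BPS}. Di Fazio and Nguyen \cite{DN} obtained interior estimates in weighted Morrey spaces. Our starting point is the paper of Nguyen \cite{Ng}, which gives the global version for general $\psi$, assuming \eqref{S3} and $\|u\|_\infty+\|\psi\|_\infty\le M$. Phan relaxed boundedness to $u\in\mathrm{BMO}$ for interior estimates \cite{Ph1} and for conormal problems \cite{Ph2}. He removed it when $\A$ is asymptotic, for large $\xi$, to a linear field independent of $z$ \cite{Ph3}. In all these works $u$ is ultimately compared with a solution of an equation that does not contain $z$.

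Discontinuous dependence on $z$ has been studied for matrices that jump across $\{u=0\}$ \cite{AM}. Caffarelli, De Silva and Savin \cite{CDS} proved Lipschitz regularity for such two-phase problems in the plane, and Fern\'andez-Real \cite{FR} recently found homogeneous solutions of every degree in $(0,1)$ in $\R^4$.

We have two aims. The first is to prove estimates that require neither a bound on $u$ nor \eqref{S3}. The second is to determine when boundedness can be dropped under the hypotheses of \cite{Ng}. We need some definitions.

\begin{definition}
The domain $\Omega$ is $(\delta,R)$-Reifenberg flat if for each $y\in\partial\Omega$ and $0<r<R$ there are orthonormal coordinates centered at $y$ in which
$B_r\cap\{x_n>\delta r\}\subset B_r\cap\Omega\subset\{x_n>-\delta r\}$.
\end{definition}

A weight $w$ is in $A_\infty$ exactly when there are $K\ge1$ and $\nu\in(0,1]$ with
\begin{equation}\label{Ainf}
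w(E)\le K\big(|E|/|B|\big)^\nu\, w(B)\quad\text{for all balls $B$ and measurable }E\subset B.
\end{equation}
As in \cite{DN}, a positive function $\varphi$ on balls is in $\mathcal B_\alpha$ if $\varphi(B_r(x))\le C_\varphi(r/s)^\alpha\varphi(B_s(x))$ for $r\le s$. We write $\Omega_r(y)=\Omega\cap B_r(y)$, $\Omega_r=\Omega_r(0)$, $d=\diam\Omega$, and
\[
\|g\|_{\calM^{q,\varphi}_w(\Omega)}^q=\sup_{y\in\Omega,\ 0<r\le d}\frac{\varphi(B_r(y))}{w(B_r(y))}\int_{\Omega_r(y)}|g|^qw\,dx.
\]
The oscillation of $\A$ in $x$ can be measured in two ways. Let $\langle\A\rangle_{y,r}(z,\xi)$ be the mean of $\A(\cdot,z,\xi)$ over $\Omega_r(y)$, and let $\theta_{y,r}(x,z)=\sup_{\xi\ne0}|\xi|^{1-p}|\A(x,z,\xi)-\langle\A\rangle_{y,r}(z,\xi)|$. With $y\in\overline\Omega$ and $0<r<R$, set
\[
\Theta(\A)=\sup_{y,r}\,\sup_{z\in\R}\frac1{|B_r|}\int_{\Omega_r(y)}\theta_{y,r}(x,z)\,dx,\qquad
\Theta^*(\A)=\sup_{y,r}\frac1{|B_r|}\int_{\Omega_r(y)}\sup_{z\in\R}\theta_{y,r}(x,z)\,dx.
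\]
The quantity $\Theta$ corresponds to the one in \cite{Ng}. We have $\Theta\le\Theta^*$, and both vanish if $\A=\A(z,\xi)$. Finally, let
\[
G=|\nabla\psi|+|\F|^{1/(p-1)}.
\]
We extend $G$, $\nabla u$ and $u-\psi$ by zero outside $\Omega$, and $\M$ denotes the uncentered maximal operator. The main result is the following.

\begin{theorem}[no boundedness and no continuity]\label{thm:A}
There is an exponent $q_*=q_*(n,p,\Lambda)$, with
\[
q_*=\infty\quad\text{if }n=2,\qquad q_*>p+1\ \text{ and }\ q_*\ge\frac{n(p-1)}{n-2}\quad\text{if }n\ge3,
\]
for which the following holds. Let $w$ satisfy \eqref{Ainf}, let $\varphi\in\mathcal B_\alpha$ with $\alpha>0$, and let $p\le q<q_*\min\{\nu,\alpha/n\}$. There is $\delta=\delta(n,p,q,\Lambda,K,\nu,\alpha)>0$ such that, if $\Omega$ is $(\delta,R)$-Reifenberg flat and $\Theta^*(\A)\le\delta$, then every weak solution of \eqref{ME} satisfies
\begin{equation}\label{main}
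\|\nabla u\|_{\calM^{q,\varphi}_w(\Omega)}\le C\,\big\|\M(G^p)^{1/p}\big\|_{\calM^{q,\varphi}_w(\Omega)}.
\end{equation}
The constant $C$ depends only on the parameters of $\delta$, on $C_\varphi$ and on $d/R$.
\end{theorem}

Taking $w=1$ and $\varphi(B)=|B|$ gives $\|\nabla u\|_{L^q}\le C\|G\|_{L^q}$ for $p<q<q_*$. If $\A(x,u(x),\xi)$ is treated as a general measurable field, one obtains this only up to the Meyers exponent, which tends to $p$ as $\Lambda\to\infty$. In the plane, Theorem~\ref{thm:A} covers every exponent and every weight allowed in \cite{Ng}. Under \eqref{S3} we also have the next two results.

\begin{theorem}\label{thm:B}
Assume \eqref{S3}. Let $w$ satisfy \eqref{Ainf}, let $\varphi\in\mathcal B_\alpha$ with $\alpha>0$, and let $p\le q<\infty$. There is $\delta=\delta(n,p,q,\Lambda,K,\nu,\alpha)>0$ such that, if $\Omega$ is $(\delta,R)$-Reifenberg flat and $\Theta(\A)\le\delta$, then \eqref{main} holds for every weak solution with $[u-\psi]_{\mathrm{BMO}(\R^n)}\le M$. The constant $C$ depends in addition on $M$ and $\omega$, but $\delta$ does not.
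\end{theorem}

\begin{theorem}\label{thm:C}
Assume \eqref{S3} and let $q>p$. There is $\delta=\delta(n,p,q,\Lambda)>0$ with the following property. Let $\Omega$ be $(\delta,R)$-Reifenberg flat, and suppose that either
\[
\text{\rm(a)}\ \ q\ge n\ \text{ and }\ \Theta(\A)\le\delta,\qquad\text{or}\qquad\text{\rm(b)}\ \ p\ge n-1\ \text{ and }\ \Theta^*(\A)\le\delta.
\]
Then $G\in L^q(\Omega)$ implies $\nabla u\in L^q(\Omega)$ for every weak solution of \eqref{ME}.
\end{theorem}

Theorem~\ref{thm:B} contains \cite[Theorem 1.3]{Ng}: one composes $\A$ with the projection of $z$ onto the interval used there. It also removes two terms from the right-hand side, and the dependence of $\delta$ on $M$ and $\omega$. (The dependence on $\alpha$ is already present in the proof in \cite{Ng}.)

Two-weight estimates follow as in \cite[Theorem 1.4]{Ng}. Suppose that $q>p$, $v\in A_{q/p}$, $\phi\in\mathcal B_0$, and
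\[
\sup_B\Big(\fint_Bw\Big)\Big(\fint_Bv^{1-(q/p)'}\Big)^{q/p-1}<\infty,\qquad
\sup_B\frac{v(2B)\,\varphi(B)}{w(2B)\,\phi(2B)}<\infty.
\]
By \cite[Corollary 3.6]{DN}, $\M$ then maps $\calM_v^{q/p,\phi}(\Omega)$ boundedly into $\calM_w^{q/p,\varphi}(\Omega)$. So in Theorems~\ref{thm:A} and \ref{thm:B} the right side of \eqref{main} may be replaced by $C\|G\|_{\calM_v^{q,\phi}(\Omega)}$.

Our last theorem shows that boundedness cannot simply be deleted from \cite{Ng}.

\begin{theorem}\label{thm:D}
Let $\Omega=B_1$ and $\psi=0$. The fields below satisfy \eqref{S1}--\eqref{S3} with $\omega(t)=t$ and $\Lambda=\Lambda(n,p,q)$.
\begin{enumerate}
\item[(i)] If $p<q<n$, then for every $\delta>0$ there are a field $\A$ with $\Theta(\A)\le\delta$, data with $G\in L^q$, and a weak solution with $\nabla u\notin L^q$.
\item[(ii)] If $2\lceil p\rceil<q<n$, such an example exists with $\A$ independent of $x$.
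\item[(iii)] If $n\ge4$ and $q>4\max\{1,p-1\}$, there is a field $\A(z,\xi)$ for which the ratio $\|\nabla u\|_{L^q}/\|G\|_{L^q}$ is unbounded over Lipschitz solutions.
\end{enumerate}
\end{theorem}

Thus the condition $q\ge n$ in Theorem~\ref{thm:C}(a) is optimal for all $n$ and $p$, and $\Theta^*$ cannot be replaced by $\Theta$ in Theorem~\ref{thm:A}. Moreover, $q_*$ must be finite for $n\ge4$ and large $\Lambda$. We do not determine the best value of $q_*$, nor whether it is finite for $n=3$. For example, let $p=2$ and let $\A(z,\xi)$ satisfy \eqref{S3}. Then $W^{1,q}$ regularity holds for all solutions if $q\le3$ or $q\ge n$, and hence for every $q>2$ if $n\le3$. It can fail if $4<q<n$. The case $3<q\le4$, $q<n$, remains open for large $\Lambda$.

The idea behind Theorem~\ref{thm:A} is to avoid freezing $z$, and to use monotonicity only between points on the same level set. For a smooth solution of $\div\sigma=0$ with $\sigma=\ba(u,\nabla u)$, put $\bn=\nabla u/|\nabla u|$. Then $\operatorname{tr}(D\sigma D\bn)$ is a divergence. It contains only derivatives of $\sigma$ along level sets, so it controls $|\nabla u|^{p-1}|D\bn|^2$ without involving $\partial_z\ba$. This resembles the Sternberg--Zumbrun inequality \cite{SZ}, which yields higher integrability for stable solutions in \cite{CFRS}. We prove a nonlocal version for approximate solutions, up to the boundary, by Kruzhkov's doubling of variables \cite{Kr} (see \cite{Ca} for second order equations). The isoperimetric inequality then turns it into a bound for the distribution of $|\nabla u|$. The remaining steps follow the scheme of Caffarelli and Peral \cite{CP}.

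Section~\ref{sec:pre} collects standard facts and states the key weighted estimate. Section~\ref{sec:app} contains the level set argument. Theorems~\ref{thm:A}--\ref{thm:C} are proved in Section~\ref{sec:den}, and Theorem~\ref{thm:D} in Section~\ref{sec:ex}.

\section{Preliminaries and the key regularity result}\label{sec:pre}

\subsection{Weights, domains and monotonicity}

If $w$ satisfies \eqref{Ainf}, there are $c,m>0$ depending only on $n,K,\nu$ such that
\begin{equation}\label{doubling}
w(E)\ge c\,(|E|/|B|)^m\,w(B)\quad\text{for }E\subset B;
\end{equation}
see \cite[Chapter 7]{Gr}. In this section $\Omega$ is $(\frac18,R)$-Reifenberg flat. For $r<R$ this gives $|\Omega_r(y)|\ge c(n)r^n$ if $y\in\overline\Omega$, and $|B_r(y)\setminus\Omega|\ge c(n)r^n$ if $y\in\partial\Omega$.

Put $D(\xi,\eta)=(|\xi|+|\eta|)^{p-2}|\xi-\eta|^2$. It is well known that \eqref{S1}--\eqref{S2} imply, for $\ba=\A(x,z,\cdot)$,
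\begin{equation}\label{mono}
\langle\ba(\xi)-\ba(\eta),\xi-\eta\rangle\ge cD(\xi,\eta),\qquad|\ba(\xi)-\ba(\eta)|\le C(|\xi|+|\eta|)^{p-2}|\xi-\eta|.
\end{equation}
We also have $|\xi-\eta|^p\le\e(|\xi|+|\eta|)^p+C_\e D(\xi,\eta)$ for every $\e>0$.

\subsection{Energy and comparison estimates}

Testing \eqref{ME} with $u-\psi$ gives
\begin{equation}\label{energy}
\int_\Omega|\nabla u|^p\le C\int_\Omega G^p.
\end{equation}
We use the following classical results. For (i), see \cite{KK} and \cite[Chapter 4]{MZ}; its second inequality is the H\"older estimate combined with Caccioppoli's inequality. For (ii), see \cite{D,T} and \cite[Lemma 5]{Li}.

\begin{theorem}\label{classical}
There are $p_0>p$, $\beta\in(0,1)$ and $C$, depending only on $n,p,\Lambda$, such that the following hold for fields $\ba$ satisfying \eqref{S1}--\eqref{S2}.
\begin{enumerate}
\item[(i)] Let $h\in W_0^{1,p}(\Omega)$ solve $\div\ba(x,\nabla h)=0$ in $\Omega_t(y)$, where $t\le R/2$. Then, for $0<r\le t$,
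\[
\Big(\fint_{B_{3t/4}(y)}|\nabla h|^{p_0}\Big)^{p/p_0}\le C\fint_{B_t(y)}|\nabla h|^p,\qquad
\fint_{B_r(y)}|\nabla h|^p\le C\Big(\frac tr\Big)^{(1-\beta)p}\fint_{B_t(y)}|\nabla h|^p.
\]
\item[(ii)] Let $H=\R^n$ or $H=\{x_n>0\}$. If $\div\ba(\nabla h)=0$ in $B_2\cap H$ and $h=0$ on $B_2\cap\partial H$, then $\|\nabla h\|_{L^\infty(B_1\cap H)}\le C\|\nabla h\|_{L^p(B_2\cap H)}$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lm:comp}
Let $u$ solve \eqref{ME}, let $y\in\overline\Omega$ and $t\le R/2$, and put $E(r)=r^{p-n}\int_{B_r(y)}|\nabla u|^p$. Let $h\in u-\psi+W_0^{1,p}(\Omega_t(y))$ solve $\div\A(x,u,\nabla h)=0$ in $\Omega_t(y)$. Then, for $\e,\kappa\in(0,1)$,
\begin{align}
\int_{B_t(y)}|\nabla u-\nabla h|^p&\le\e\int_{B_t(y)}|\nabla u|^p+C_\e\int_{B_t(y)}G^p,\label{comp}\\
E(\kappa t)&\le C\kappa^{\beta p}E(t)+C_\kappa\, t^p\fint_{B_t(y)}G^p,\label{decay}\\
E(t)&\le C[u-\psi]_{\mathrm{BMO}}^p+Ct^p\fint_{B_{2t}(y)}G^p.\label{cacc}
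\end{align}
\end{lemma}

\begin{proof}
The function $h$ exists by monotonicity, and $\|\nabla h\|_p\le C\|\nabla(u-\psi)\|_p$ on $\Omega_t(y)$. Testing both equations with $u-\psi-h$ gives
\[
\int D(\nabla u,\nabla h)\le C\int\Big[(|\nabla u|+|\nabla h|)^{p-1}|\nabla\psi|+|\F|\big(|\nabla u|+|\nabla h|+|\nabla\psi|\big)\Big],
\]
and \eqref{comp} follows from Young's inequality. Taking $\e=\kappa^n$ and applying Theorem~\ref{classical}(i) to $h$ gives \eqref{decay}.

For \eqref{cacc}, test with $(u-\psi-c)\eta^p$, where $\eta$ is a cutoff between $B_t(y)$ and $B_{2t}(y)$. Take for $c$ the mean of $u-\psi$ over $B_{2t}(y)$ if this ball lies in $\Omega$, and $c=0$ otherwise. In the second case $u-\psi$ vanishes on a fixed proportion of $B_{3t}(y)$. In both cases the John--Nirenberg inequality gives $\fint_{B_{2t}(y)}|u-\psi-c|^p\le C[u-\psi]^p_{\mathrm{BMO}}$.
\end{proof}

\subsection{The key regularity result}

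We treat two settings together. In both, $\Omega$ is $(\delta,R)$-Reifenberg flat and $u$ solves \eqref{ME}.
\begin{itemize}
\item[(I)] $\Theta^*(\A)\le\delta$. We set $\bar q=q_*$.
\item[(II)] \eqref{S3} holds, $\Theta(\A)\le\delta$ and $[u-\psi]_{\mathrm{BMO}}\le M$. We set $\bar q=\infty$.
\end{itemize}
With $\beta$ from Theorem~\ref{classical}, the exponent in Theorem~\ref{thm:A} is
\begin{equation}\label{qstar}
q_*=\max\Big\{p-1+\frac2{1-\beta},\ \frac{n(p-1)}{n-2}\Big\}\in(p+1,\infty].
\end{equation}

\begin{theorem}\label{thm:key}
Let $w$ satisfy \eqref{Ainf} and let $p\le q<\nu\bar q$. There is $\delta=\delta(n,p,q,\Lambda,K,\nu)>0$ such that, in either setting,
\[
\int_\Omega|\nabla u|^qw\,dx\le C\int_\Omega\M(G^p)^{q/p}w\,dx.
\]
Here $C$ depends only on the parameters of $\delta$, on $d/R$ and, in setting {\rm(II)}, on $M$ and $\omega$.
\end{theorem}

\section{Gradients of approximate solutions}\label{sec:app}

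The following result replaces the usual approximation by Lipschitz functions.

\begin{proposition}\label{prop:tail}
Let $p<s<q_*$. There is $C_*=C_*(n,p,\Lambda,s)$ such that for each $\lambda\ge1$ there is $\delta_1=\delta_1(n,p,\Lambda,s,\lambda)>0$ with the following property. Let $\Omega$ be $(\frac18,8)$-Reifenberg flat, and suppose that
\begin{equation}\label{geom}
B_4\subset\Omega\qquad\text{or}\qquad B_4^+\subset\Omega_4\subset\{x_n>-\delta_1\}.
\end{equation}
Let $u$ solve \eqref{ME}, and let $\ba(z,\xi)$ be a Borel field satisfying \eqref{S1}--\eqref{S2}. If
\begin{equation}\label{small}
\int_{\Omega_4}|\nabla u|^p\le1,\qquad\int_{\Omega_4}G^p\le\delta_1,\qquad\int_{\Omega_4}\sup_{\xi\neq0}\frac{|\A(x,u,\xi)-\ba(u,\xi)|}{|\xi|^{p-1}}\,dx\le\delta_1,
\end{equation}
then
\begin{equation}\label{tail}
\int_{\Omega_1\cap\{|\nabla u|>\lambda\}}|\nabla u|^p\le C_*\lambda^{p-s}.
\end{equation}
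For fields $\ba$ independent of $z$, the same holds for every $s\in(p,\infty)$.
\end{proposition}

We prove it by contradiction, which leads to sequences of the following kind.

\begin{definition}\label{def:adm}
Let $H=\R^n$ or $H=\{x_n>0\}$. A sequence $(v_k)$ is admissible, with constant $C_0$, if:
\begin{enumerate}
\item[(a)] $\|v_k\|_{W^{1,p}(B_2)}\le C_0$, $v_k=0$ in $B_2\setminus H$, and $(|\nabla v_k|^p)$ is equi-integrable;
\item[(b)] $\limsup_k\sup_{x\in B_2}\int_{B_r(x)\cap B_2}|\nabla v_k|^p\le C_0r^{n-(1-\beta)p}$ for each $r\in(0,1]$;
\item[(c)] $\div\ba_k(v_k,\nabla v_k)=\div\bff_k$ in $B_2\cap H$, where $\bff_k\to0$ in $L^{p'}(B_2)$, and the Borel fields $\ba_k(z,\xi)$ vanish at $\xi=0$ and satisfy \eqref{mono} for every $z$.
\end{enumerate}
\end{definition}

We may perturb $v_k$ by a sequence tending to $0$ in $W^{1,p}(B_2)$ so that $v_k\in C^\infty(\overline{B_2})$. To see this, first mollify $\ba_k$ in $z$. The mollifications converge for all $\xi$ and all $z$ outside a null set, and $\nabla v_k=0$ a.e.\ on the preimage of a null set. Hence $\ba_k(v_k,\nabla v_k)$ changes arbitrarily little in $L^{p'}$. The new field is continuous, so the same is true when $v_k$ is then approximated by smooth functions vanishing outside $H$. We absorb both errors into $\bff_k$.

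In the next three lemmas $(v_k)$ is smooth and admissible. Fix $t\in[1,2)$, and put $h_0=(2-t)/8$ and $B'=B_{t+4h_0}$. Constants may depend on $n,p,\Lambda,C_0,t$. We drop the index $k$, and $o(1)$ refers to $k\to\infty$. Write
\[
\sigma=\ba(v,\nabla v),\qquad\bn=\nabla v/|\nabla v|,\qquad\Sigma_z=\{x\in B_2:v(x)=z\}.
\]
For $\phi\in C_c^1(B_2)$ define
\[
e^+(z,\phi)=-\int_{\{v>z\}}\sigma\cdot\nabla\phi,\qquad e^-(z,\phi)=\int_{\{v<z\}}\sigma\cdot\nabla\phi,\qquad b(\phi)=-\int\sigma\cdot\nabla\phi.
\]
Since $\sigma=0$ a.e.\ on each level set, $e^+-e^-=b$. Let $e=e^+$ for $z\ge0$ and $e=e^-$ for $z<0$. The first step concerns the flux through a level set.

\begin{lemma}\label{lm:flux}
There are Borel sets $Z=Z_k$ of nonzero regular values of $v$, with $|\R\setminus Z|=o(1)$, such that the following hold uniformly in $z$, in $\phi\in C_c^1(B')$ and in Borel sets $E\subset\R$.
\begin{enumerate}
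\item[(i)] $\int_{\Sigma_z}\phi\,\sigma\cdot\bn\,d\HH=e(z,\phi)+o(1)\|\phi\|_{C^1}$ for $z\in Z$.
\item[(ii)] $\int_{B'\cap\{v\in E\}}|\nabla v|^p\le C|E|+o(1)$.
\item[(iii)] If $\phi\ge0$, then $e^\pm(z,\phi)\ge-o(1)\|\phi\|_{C^1}$ for every $z$ with $\pm z\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $z>0$, the function $\phi\min\{(v-z)_+/\tau,1\}$ has compact support in $B_2\cap H$. For $z<0$ the same is true of $\phi\min\{(z-v)_+/\tau,1\}$. Use these as test functions, apply the coarea formula and let $\tau\to0$. Doing this for a countable dense set of $\phi$, we find that for a.e.\ $z$ and all $\phi\in C_c^1(B_2)$,
\begin{equation}\label{fluxid}
\Big|\int_{\Sigma_z}\phi\,(\sigma-\bff)\cdot\bn\,d\HH-e(z,\phi)\Big|\le\int|\bff||\nabla\phi|.
\end{equation}
Choose positive $\e_k\to0$ with $\int|\bff||\nabla v|\le\e_k^2$. Up to a null set, let $Z$ consist of the nonzero regular values for which \eqref{fluxid} holds and $\int_{\Sigma_z}|\bff|\,d\HH\le\e_k$. By Sard's theorem and the coarea formula, $|\R\setminus Z|\le\e_k$. This proves (i).

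For (ii), take a cutoff $\phi\ge0$ equal to $1$ on $B'$, integrate \eqref{fluxid} over $E$, and use $\sigma\cdot\nabla v\ge c|\nabla v|^p$.

For (iii) with $z\ge0$, pick $z'\in Z\cap(z,z+2\e_k)$. By (i), $e^+(z',\phi)\ge-o(1)\|\phi\|_{C^1}$. By (ii), $e^+(z,\phi)-e^+(z',\phi)=o(1)\|\phi\|_{C^1}$. The case $z\le0$ is symmetric.
\end{proof}

Fix a radial mollifier $\rho\in C_c^\infty(B_1)$ with $\rho\ge0$, $\int\rho=1$ and $\rho\ge c$ on $B_{1/2}$. Let $\rho_h=h^{-n}\rho(\cdot/h)$. From now on, $o(1)$ is uniform for $h$ in compact subsets of $(0,h_0]$. By Lemma~\ref{lm:flux}(i), for $z\in Z$ and $x\in B_{t+3h_0}$,
\begin{equation}\label{locflux}
\int_{\Sigma_z}|\nabla v(y)|^{p-1}\rho_h(x-y)\,d\HH(y)\le\frac Ch\fint_{B_h(x)}|\nabla v|^{p-1}+o(1).
\end{equation}
Let $\mu_z$ be the measure $|\nabla v|^{-1}\HH$ on $\Sigma_z$. We define a symmetric measure $\pi$ on pairs of points at the same level by
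\[
\int g\,d\pi=\int_Z\iint g(x,y)\,d\mu_z(x)\,d\mu_z(y)\,dz=\int_{\{v\in Z\}}\int g(x,y)\,d\mu_{v(x)}(y)\,dx.
\]
Let $\eta\in C_c^\infty(B_{t+2h_0})$ be a radial cutoff equal to $1$ on $B_{t+h_0}$, and set
\[
\Phi(x,y)=\eta^2\Big(\frac{x+y}2\Big)\rho_h(x-y),\qquad\calD(h)=\int D\big(\nabla v(x),\nabla v(y)\big)\,\Phi\,d\pi.
\]
Integrating \eqref{locflux} in $x$ and using the symmetry of $\pi$, we get
\begin{equation}\label{crude}
\int_{\{(x+y)/2\,\in\,\supp\eta\}}\big(|\nabla v(x)|+|\nabla v(y)|\big)^p\rho_h(x-y)\,d\pi\le\frac Ch+o(1).
\end{equation}
In particular, the $\pi$-integrals below converge absolutely. The second step gains a factor $h^2$ over \eqref{crude}.

\begin{lemma}\label{lm:doubling}
For every $h\in(0,h_0]$ we have $\limsup_k\calD(h)\le Ch$.
\end{lemma}

\begin{proof}
Let $X=(\nabla\eta^2)(\frac{x+y}2)$, so that $(\nabla_x+\nabla_y)\Phi=X\rho_h(x-y)$. Put
\[
J(h)=-\iint\sgn\big(v(x)-v(y)\big)\,\sigma(x)\cdot X\,\rho_h(x-y)\,dx\,dy.
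\]
For $z\in Z$ and $Y\in C_c^1(B_2;\R^n)$, the divergence theorem gives
\begin{equation}\label{gauss}
\int\sgn(z-v(y))\div Y(y)\,dy=2\int Y\cdot\nabla v\,d\mu_z.
\end{equation}
By Lemma~\ref{lm:flux}(ii), the points $x$ with $v(x)\notin Z$ contribute $o(1)$ to any integral over $B'$ of $\sigma(x)$ against a uniformly bounded function.

\medskip\noindent\emph{Step 1: $c\,\calD(h)\le J(h)+o(1)$.}
Write $J=J_1+J_2$, where $J_1$ contains $\nabla_x\Phi$ and $J_2$ contains $\nabla_y\Phi$. With $\Phi_y=\Phi(\cdot,y)$, the definitions and \eqref{gauss} give
\[
J_1=\int(e^++e^-)(v(y),\Phi_y)\,dy,\qquad J_2=-2\int\sigma(x)\cdot\nabla v(y)\,\Phi\,d\pi+o(1).
\]
For $y\in H$ we use $e^++e^-\ge2e-|b|$. For $y\notin H$ we have $v(y)=0$. Then both $e^+$ and $e^-$ are at least $-o(1)$ by Lemma~\ref{lm:flux}(iii), so $e^++e^-\ge|b|-o(1)$. Hence
\[
J_1\ge2\int_He(v(y),\Phi_y)\,dy-\int_H|b(\Phi_y)|\,dy+\int_{\R^n\setminus H}|b(\Phi_y)|\,dy-o(1).
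\]
If $H=\R^n$, the equation gives $b(\Phi_y)=o(1)$. Otherwise, let $y^*$ be the reflection of $y$ in $\partial H$. Since $\eta$ and $\rho$ are radial, $\Phi_y-\Phi_{y^*}$ vanishes on $\partial H$, so it is a test function in $B_2\cap H$. As $\sigma=0$ outside $H$, we obtain $b(\Phi_y)=b(\Phi_{y^*})+o(1)$. In both cases the two integrals of $|b|$ cancel up to $o(1)$.

In the remaining integral we apply Lemma~\ref{lm:flux}(i) where $v(y)\in Z$, and Lemma~\ref{lm:flux}(iii) elsewhere. Since $\{v\in Z\}\subset H$, this gives $J_1\ge2\int\sigma(x)\cdot\nabla v(x)\,\Phi\,d\pi-o(1)$. By symmetry,
\[
J(h)\ge\int\big\langle\sigma(x)-\sigma(y),\nabla v(x)-\nabla v(y)\big\rangle\,\Phi\,d\pi-o(1).
\]
Because $v(x)=v(y)$ for $\pi$-a.e.\ pair, \eqref{mono} applies and proves the claim.

\medskip\noindent\emph{Step 2: $|J'(h)|\le C(\calD(h)/h)^{1/2}+C$ for large $k$.}
We have $h\,\partial_h\rho_h(x-y)=\div_y[(x-y)\rho_h(x-y)]$. Apply \eqref{gauss} to $Y=(\sigma(x)\cdot X)(x-y)\rho_h(x-y)$. The term in which the derivative falls on $X$ contributes $O(h)$. Therefore
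\[
hJ'(h)=-2\int\big(\sigma(x)\cdot X\big)\big(\nabla v(y)\cdot(x-y)\big)\rho_h(x-y)\,d\pi+O(h)+o(1).
\]
Exchange $x$ and $y$ and average. Since $|X|\le C\eta(\frac{x+y}2)$, we find
\[
|J'(h)|\le C\int\big|\sigma(x)\otimes\nabla v(y)-\sigma(y)\otimes\nabla v(x)\big|\,\eta\Big(\frac{x+y}2\Big)\rho_h(x-y)\,d\pi+C+o(1).
\]
By \eqref{mono}, the difference of tensors is at most $C(|\nabla v(x)|+|\nabla v(y)|)^{p/2}D(\nabla v(x),\nabla v(y))^{1/2}$ when $v(x)=v(y)$. The claim follows from the Cauchy--Schwarz inequality and \eqref{crude}.

\medskip\noindent\emph{Step 3: small values of $h$.}
It suffices to prove the lemma along a subsequence of an arbitrary subsequence. So we may assume that $v_k\to v_\infty$ a.e.\ and $\sigma_k\rightharpoonup\sigma_\infty$ in $L^{p'}(B_2)$. Let $P$ be the union of the countably many level sets of $v_\infty$ that have positive measure. For $\tau>0$,
\[
\{v_\infty=z\}\subset\{|v_k-z|<\tau\}\cup\{|v_k-v_\infty|\ge\tau\}.
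\]
Lemma~\ref{lm:flux}(ii) and the $L^{p'}$ bound on $\sigma_k$ therefore show that $\sigma_k\to0$ in $L^1(P\cap B')$. For a.e.\ $(x,y)$ with $x\notin P$, we have $\sgn(v_k(x)-v_k(y))\to\sgn(v_\infty(x)-v_\infty(y))$. Thus $J(h)$ converges to the same expression $J_\infty(h)$ formed with $v_\infty$ and $\sigma_\infty$. Symmetrizing,
\[
|J_\infty(h)|\le C\iint_{B'\times B'}|\sigma_\infty(x)-\sigma_\infty(y)|\,\rho_h(x-y)\,dx\,dy\longrightarrow0\quad\text{as }h\to0.
\]

Now fix $0<h_1<h$. By Steps 1 and 2 there are numbers $o_k\to0$ such that, for large $k$, the function $Q(r)=J(r)+o_k+r$ satisfies
\[
Q(r)\ge c\,\calD(r)+r,\qquad Q'(r)\le C\sqrt{Q(r)/r}\qquad\text{for }h_1\le r\le h.
\]
Hence $\sqrt{Q(h)}\le\sqrt{Q(h_1)}+C\sqrt h$, with $C$ independent of $h_1$. Let $k\to\infty$ and then $h_1\to0$.
\end{proof}

The third step converts this into an estimate for the distribution of the gradient.

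\begin{lemma}\label{lm:iso}
Let $\gamma>0$, and suppose that
\begin{equation}\label{morrey}
\limsup_k\sup_{x\in B_t}\fint_{B_r(x)}|\nabla v|^p\le C_1r^{-\gamma p}\quad\text{for each }r\in(0,h_0].
\end{equation}
Then, with $C$ depending also on $C_1$ and $\gamma$,
\[
\limsup_k\big|B_t\cap\{|\nabla v|>\lambda\}\big|\le C\lambda^{-(p-1+2/\gamma)}\quad\text{for all }\lambda>0.
\]
\end{lemma}

\begin{proof}
We will choose a small constant $c_0=c_0(n)$ and then a large constant $C_2$. The claim is trivial for bounded $\lambda$, so we may assume that $\lambda=C_2r^{-\gamma}$ with $r\le h_0$. By Lemma~\ref{lm:flux}(ii), it is enough to estimate the set $S=B_t\cap\{|\nabla v|>\lambda,\ v\in Z\}$. For $x\in S$ and $r_j=2^{-j}r$, put
\begin{align*}
a_j(x)&=r_j\int_{\Sigma_{v(x)}}\rho_{r_j}(x-y)\,d\HH(y),\\
d_j(x)&=\int D\big(\nabla v(x),\nabla v(y)\big)\rho_{r_j}(x-y)\,d\mu_{v(x)}(y).
\end{align*}
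Lemma~\ref{lm:doubling} gives $\limsup_k\int_Sd_j\le Cr_j$. Let $S_j$ be the set of $x\in S$ for which $j$ is the first nonnegative index with $a_j(x)\ge c_02^{-3j/2}$. We claim that, for large $k$,
\begin{equation}\label{lower}
d_j\ge c\,\lambda^{p-1}2^{-3j/2}/r_j\quad\text{on }S_j.
\end{equation}

Let $x\in S_0$. By \eqref{locflux} and \eqref{morrey},
\[
r\int_{\Sigma_{v(x)}\cap\{|\nabla v|>\lambda/2\}}\rho_r(x-y)\,d\HH(y)\le CC_2^{1-p}\le c_0/2
\]
if $C_2$ is large. At the other points $y$ of $\Sigma_{v(x)}$ we have $D(\nabla v(x),\nabla v(y))\ge\frac19\lambda^{p-1}|\nabla v(y)|$. This proves \eqref{lower} for $j=0$.

Let $x\in S_j$ with $j\ge1$, and let $z=v(x)$. Since $\rho\ge c$ on $B_{1/2}$, we have $\HH(\Sigma_z\cap B_{r_j}(x))\le Ca_{j-1}r_j^{n-1}$. By the relative isoperimetric inequality, one of the sets $\{v>z\}$, $\{v<z\}$ has measure at most $Ca_{j-1}^{n/(n-1)}r_j^n$ in $B_{r_j}(x)$. Apply the divergence theorem on that set. Since $a_{j-1}\le c_0$ and $a_{j-1}\le2^{3/2}a_j$, we get
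\[
r_j\Big|\int_{\Sigma_z}\bn(y)\rho_{r_j}(x-y)\,d\HH(y)\Big|\le Ca_{j-1}^{n/(n-1)}\le Cc_0^{1/(n-1)}a_j\le\frac{a_j}2
\]
if $c_0$ is small. Expanding the square, it follows that
\[
\int_{\Sigma_z}|\bn(x)-\bn(y)|^2\rho_{r_j}(x-y)\,d\HH(y)\ge a_j/r_j.
\]
The elementary inequality $|\xi-\zeta|\ge\frac12(|\xi|+|\zeta|)\big|\frac\xi{|\xi|}-\frac\zeta{|\zeta|}\big|$ gives
\[
D(\nabla v(x),\nabla v(y))\ge\tfrac14\lambda^{p-1}|\nabla v(y)|\,|\bn(x)-\bn(y)|^2.
\]
This completes the proof of \eqref{lower}. As a consequence,
\begin{equation}\label{Sj}
\limsup_k|S_j|\le C\,2^{-j/2}r^2\lambda^{1-p}.
\end{equation}

Fix $m$ and consider $S'=S\setminus(S_0\cup\dots\cup S_m)$. For each $z$, cover $S'\cap\Sigma_z$ by at most $Cr_m^{-n}$ balls of radius $r_m/2$ centered on this set. In each ball, $\Sigma_z$ has area at most $C2^{-3m/2}r_m^{n-1}$. Hence $\HH(S'\cap\Sigma_z)\le C2^{-m/2}/r$. By the coarea formula and Chebyshev's inequality, for every $L>0$,
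\[
|S'|\le\frac{CL\,2^{-m/2}}{r\lambda}+\frac C{L^p}.
\]
Let $k\to\infty$, then $m\to\infty$, and then $L\to\infty$. Together with \eqref{Sj}, this gives $\limsup_k|S|\le Cr^2\lambda^{1-p}$, which is the claim.
\end{proof}

\begin{lemma}\label{lm:boot}
Let $p<s<q_*$. Every admissible sequence satisfies
\[
\limsup_k\int_{B_1\cap\{|\nabla v_k|>\lambda\}}|\nabla v_k|^p\le C(n,p,\Lambda,s,C_0)\,\lambda^{p-s}\quad\text{for all }\lambda\ge1.
\]
\end{lemma}

\begin{proof}
We may assume that $v_k$ is smooth, at the cost of replacing $\lambda$ by $\lambda/2$. Call $s>p$ good if for each $t\in[1,2)$ there is $C=C(n,p,\Lambda,s,C_0,t)$ such that $\limsup_k|B_t\cap\{|\nabla v_k|>\lambda\}|\le C\lambda^{-s}$ for all $\lambda>0$. For good $s$, the layer cake formula, Fatou's lemma and equi-integrability give
\begin{equation}\label{tailt}
\limsup_k\int_{B_t\cap\{|\nabla v_k|>\lambda\}}|\nabla v_k|^p\le C\lambda^{p-s}.
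\end{equation}
By Definition~\ref{def:adm}(b) and Lemma~\ref{lm:iso}, the exponent $s_0=p-1+2/(1-\beta)$ is good.

If $s$ is good, use \eqref{tailt} on $B_{t+h_0}$ with $\lambda=r^{-n/s}$. This yields \eqref{morrey} with $\gamma=n/s$. So $p-1+2s/n$ is good whenever it exceeds $s$. If $s_0<n(p-1)/(n-2)$, the iterates of this map increase to $n(p-1)/(n-2)$, which means $\infty$ for $n=2$. In view of \eqref{qstar}, the lemma follows.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:tail}}]
Fix $\lambda\ge1$. Suppose that \eqref{tail} fails for a sequence $(\Omega^k,\A_k,\ba_k,u_k,\psi_k,\F_k)$ satisfying the hypotheses with numbers $\delta_k\to0$ in place of $\delta_1$. We may assume that the same alternative in \eqref{geom} holds for all $k$.

By \eqref{comp}, $\nabla u_k$ differs by $o(1)$ in $L^p(B_4)$ from the gradient of a function to which Theorem~\ref{classical}(i) applies. So $(|\nabla u_k|^p)$ is equi-integrable on $B_3$ and satisfies the bound in Definition~\ref{def:adm}(b). The last integrand in \eqref{small} is bounded and tends to $0$ in measure. Hence
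\[
\div\ba_k(u_k,\nabla u_k)=\div\mathbf g_k\quad\text{in }\Omega^k_3,\qquad\|\mathbf g_k\|_{L^{p'}(\Omega_3^k)}\to0.
\]

If $B_4\subset\Omega^k$, let $H=\R^n$ and $v_k=u_k-c_k$, where $c_k$ is the mean of $u_k$ on $B_2$. Otherwise let $H=\{x_n>0\}$, let $c_k$ be the mean of $\psi_k$ on $B_3^+$, and put
\[
\tau_k=\delta_k^{1/(2p)},\qquad v_k=\min\{(x_n)_+/\tau_k,1\}\,(u_k-c_k).
\]
In this case Poincar\'e's inequality gives $\|\psi_k-c_k\|_{L^p(B_3^+)}=o(\tau_k)$. The function $u_k-\psi_k$ vanishes in $B_4\cap\{x_n<-\tau_k\}$. Integrating along vertical segments and using equi-integrability, we see that its $L^p$ norm on $B_2\cap\{|x_n|<\tau_k\}$ is also $o(\tau_k)$. Thus $\nabla v_k$ and $\nabla u_k$ both tend to $0$ in $L^p$ on $B_2\cap\{x_n<\tau_k\}$, while $v_k=u_k-c_k$ on the rest of $B_2$.

In both cases $\|\nabla v_k-\nabla u_k\|_{L^p(B_2)}\to0$. After discarding finitely many terms, $(v_k)$ is admissible for the fields $\ba_k(z+c_k,\xi)$, with $C_0=C_0(n,p,\Lambda)$. Lemma~\ref{lm:boot} now gives a contradiction if $C_*$ was chosen large enough, independently of $\lambda$.

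If the $\ba_k$ do not depend on $z$, let $h_k\in v_k+W_0^{1,p}(B_2\cap H)$ solve $\div\ba_k(\nabla h_k)=0$. Testing with $v_k-h_k$ gives $\|\nabla v_k-\nabla h_k\|_p\to0$. By Theorem~\ref{classical}(ii), $|\nabla h_k|\le C$ in $B_1\cap H$. So the left side of \eqref{tail} tends to $0$ if $\lambda\ge2C$. For $\lambda\le2C$, \eqref{tail} holds with $C_*=(2C)^{s-p}$.
\end{proof}

\section{Density estimates and proofs of the main results}\label{sec:den}

\subsection{A density estimate}

\begin{lemma}\label{lm:density}
Let $p<s<\bar q$ and $N\ge3^n+2|B_4|$. There are $\delta,\e,\kappa\in(0,1)$ depending on $n,p,\Lambda,s,N$ such that the following holds in settings {\rm(I)} and {\rm(II)}. In setting {\rm(II)}, $\e$ and $\kappa$ depend also on $M$ and $\omega$. Let $\lambda>0$, and let $B=B_r(y)$ with $y\in\Omega$ and $r\le\kappa R/128$. If $B$ meets both $\{\M(|\nabla u|^p)\le\lambda\}$ and $\{\M(G^p)\le\e\lambda\}$, then
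\[
\big|B\cap\{\M(|\nabla u|^p)>N\lambda\}\big|\le C(n,p,\Lambda,s)\,N^{-s/p}|B|.
\]
\end{lemma}

\begin{proof}
On any ball of radius larger than $r$ that meets $B$, the mean of $|\nabla u|^p$ is at most $3^n\lambda$. By the weak type $(1,1)$ inequality, it therefore suffices to prove
\begin{equation}\label{goal}
\int_{3B\cap\{|\nabla u|^p>N\lambda/2\}}|\nabla u|^p\le CN^{1-s/p}\lambda|B|.
\end{equation}

If $12B\subset\Omega$, set $x_0=y$ and $\ell=3r$. Otherwise pick $\bar y\in12B\cap\partial\Omega$ and set $\ell=16r$. In this case we use the Reifenberg coordinates for $B_{5\ell}(\bar y)$, and put $x_0=\bar y+5\ell\delta e_n$. For $\delta\le1/80$ we have $3B\subset B_\ell(x_0)$ and $x_0\in\overline\Omega$ in both cases. With $\mu^p=|B_4|\lambda$, define
\[
\tilde u(x)=\frac{u(x_0+\ell x)}{\mu\ell},\qquad\tilde\A(x,z,\xi)=\mu^{1-p}\A(x_0+\ell x,\mu\ell z,\mu\xi),
\]
and rescale $\Omega$, $\psi$ and $\F$ accordingly. Conditions \eqref{S1}--\eqref{S2} are preserved.

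Let $\delta_1$ be given by Proposition~\ref{prop:tail} for the level $(N/(2|B_4|))^{1/p}$. If $10\delta\le\delta_1$ and $\e\le\delta_1$, then \eqref{geom} and the first two conditions in \eqref{small} hold for the rescaled problem. Once the third is verified, \eqref{tail} gives \eqref{goal}.

In setting (I), let $\ba$ be the mean of $\tilde\A$ over $\tilde\Omega_4$. The third integral in \eqref{small} is at most $|B_4|\delta$, so it is enough to take $\delta$ small.

In setting (II) we use a dichotomy similar to the one in \cite{Ng}. Let $\gamma>0$, and suppose first that $\mu\ell\le\gamma$. Let $m$ be the mean of $u$ over the ball or half ball that corresponds to $B_4$ or $B_4^+$ in \eqref{geom}. By Poincar\'e's inequality, $|u-m|\le\sqrt\gamma$ on $\Omega_{4\ell}(x_0)$ outside a set of measure $C(\delta+\sqrt\gamma)\ell^n$. Take $\ba(\xi)=\mu^{1-p}\langle\A\rangle_{x_0,4\ell}(m,\mu\xi)$, which is independent of $z$. The third integral in \eqref{small} is at most
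\[
C\delta+C\big(\sqrt\gamma+\omega(\sqrt\gamma)\big).
\]
We choose $\delta$ and $\gamma$ so that each term is at most $\delta_1/2$. Only $\gamma$ depends on $\omega$.

If instead $\mu\ell>\gamma$, apply \eqref{decay} and \eqref{cacc} at $x_0$ with $t=4\ell/\kappa\le R/2$. The means of $G^p$ that occur are at most $\e\lambda$. Thus
\[
\int_{\tilde\Omega_4}|\nabla\tilde u|^p\le C\kappa^{\beta p}(M/\gamma)^p+C_\kappa\e.
\]
Choosing $\kappa$ and then $\e$ makes this at most $N^{1-s/p}$, and \eqref{goal} follows directly.
\end{proof}

\subsection{Estimates in weighted Lebesgue spaces}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:key}}]
Fix $s$ with $q/\nu<s<\bar q$. Let $N$ be chosen below, and take $\delta,\e,\kappa$ from Lemma~\ref{lm:density}. Put
\[
U_\lambda=\{\M(|\nabla u|^p)>\lambda\},\qquad r_0=\kappa R/128,\qquad\lambda_0=C(n)\,r_0^{-n}\int_\Omega|\nabla u|^p.
\]
If $C(n)$ is large and $\lambda>\lambda_0$, the open set $U_\lambda$ contains no ball of radius $r_0/5$. By Vitali's lemma there are disjoint balls $B_i\subset U_\lambda$, centered in $\Omega$ and touching $\partial U_\lambda$, such that the balls $5B_i$ cover $\Omega\cap U_\lambda$. By \eqref{doubling}, $w(5B_i)\le Cw(\Omega\cap B_i)$. Apply Lemma~\ref{lm:density} and \eqref{Ainf} to those $5B_i$ that meet $\{\M(G^p)\le\e\lambda\}$. Summing, we get
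\[
w(\Omega\cap U_{N\lambda})\le C_3N^{-\nu s/p}\,w(\Omega\cap U_\lambda)+w\big(\Omega\cap\{\M(G^p)>\e\lambda\}\big),
\]
where $C_3=C_3(n,p,\Lambda,s,K,\nu)$.

Choose $N$ so that $C_3N^{(q-\nu s)/p}\le\frac12$. Let $l=q/p$ and $I(T)=\int_0^Tl\lambda^{l-1}w(\Omega\cap U_\lambda)\,d\lambda$, which is finite. Then
\[
I(T)\le I(NT)\le(N\lambda_0)^lw(\Omega)+\tfrac12I(T)+(N/\e)^l\int_\Omega\M(G^p)^lw.
\]
By \eqref{energy}, $\lambda_0\le C(d/r_0)^n\inf_\Omega\M(G^p)$. Absorb $\frac12I(T)$ and let $T\to\infty$.
\end{proof}

\subsection{Estimates in weighted Morrey spaces}

As in \cite{MP}, we deduce the Morrey estimate from a weighted one. Here the auxiliary weight is built from $w$ itself.

\begin{proof}[\textbf{Proof of Theorems~\ref{thm:A} and \ref{thm:B}}]
Choose $\nu'$ with $q/\bar q<\nu'<\min\{\nu,\alpha/n\}$. Fix $y\in\Omega$ and $r\le d$, and define
\[
B^j=B_{2^jr}(y),\qquad c_j=\frac{2^{jn\nu'}}{w(B^j)},\qquad W=w\sum_{j\ge0}c_j\chi_{B^j}.
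\]
By \eqref{Ainf} and \eqref{doubling}, $\sum_{j\ge i}c_j\le Cc_i$, and $c_{i+1}$ is comparable to $c_i$.

We claim that $W$ satisfies \eqref{Ainf} with exponent $\nu'$ and a constant depending only on $n,K,\nu,\nu'$. Given a ball $B$, let $i$ be the least index with $B\subset B^i$. If $i\le2$ or $B\cap B^{i-2}=\emptyset$, then $W$ is comparable to $c_iw$ on $B$, and the claim is clear. Otherwise $|B|\ge8^{-n}|B^i|$, so $W(B)\ge c\,2^{in\nu'}$. For $E\subset B$ we then have
\[
W(E)\le C\sum_{j\le i}2^{jn\nu'}\min\Big\{1,\frac{|E|}{|B^j|}\Big\}^\nu\le C\Big(\frac{|E|}{|B^0|}\Big)^{\nu'}\le C\Big(\frac{|E|}{|B|}\Big)^{\nu'}W(B).
\]

So Theorem~\ref{thm:key} applies to $W$. Let $\mathcal N$ be the norm on the right side of \eqref{main}. Using $\Omega\subset B_d(y)$ for the terms with $2^jr>d$, we obtain
\[
\frac1{w(B^0)}\int_{\Omega_r(y)}|\nabla u|^qw\le C\int_\Omega\M(G^p)^{q/p}W\le C\mathcal N^q\bigg[\sum_{2^jr\le d}\frac{2^{jn\nu'}}{\varphi(B^j)}+\frac{(d/r)^{n\nu'}}{\varphi(B_d(y))}\bigg].
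\]
Since $\varphi\in\mathcal B_\alpha$ and $n\nu'<\alpha$, the bracket is at most $C/\varphi(B^0)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:C}}]
In case (a), H\"older's inequality and $q\ge n$ give $t^p\fint_{B_t(y)}G^p\le C\|G\|_q^p$ for $t\le R/2$. Fix $\kappa$ with $C\kappa^{\beta p}\le\frac12$ in \eqref{decay}, and iterate, starting from \eqref{energy}. This gives $E(t)\le C\|G\|_q^p$ for all $y\in\overline\Omega$ and $t\le R/2$.

By Poincar\'e's inequality, the mean oscillation of $u-\psi$ on balls of radius at most $R/4$ is bounded by $C\|G\|_q$. On larger balls the same bound follows from $\|u-\psi\|_p\le C\|G\|_q$. Hence Theorem~\ref{thm:B} applies with $M=C\|G\|_q$, $w=1$ and $\varphi(B)=|B|$. Here it is essential that $\delta$ does not depend on $M$.

In case (b) we have $q_*>p+1\ge n$. Theorem~\ref{thm:A} covers $q<n$, and case (a) covers $q\ge n$.
\end{proof}

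\section{Counterexamples}\label{sec:ex}

We first construct singular two-phase solutions. For $p=m=2$ the next lemma is due to Fern\'andez-Real \cite{FR}, and we glue two cones in the same way.

\begin{lemma}\label{lm:cone}
Let $m\ge2$ be an integer, let $0<\tau<1$, and suppose that $\gamma:=(1-\tau)(p-1)<m-1$. There are positive diagonal matrices $P_\pm$ and a function $V(x',x'')$ on $\R^m\times\R^m$ with the following properties. The function $V$ is homogeneous of degree $\tau$, is locally Lipschitz away from $0$, and has the sign of $|x'|-|x''|$. With $\ba_\pm(\xi)=\langle P_\pm\xi,\xi\rangle^{(p-2)/2}P_\pm\xi$, the field $\sigma=\ba_{\sgn V}(\nabla V)$ is divergence free in $\R^{2m}\setminus\{0\}$.
\end{lemma}

\begin{proof}
Write $S=\sin(\theta+\phi)$ and $Q=\cos(\theta+\phi)$. Consider the equation
\begin{equation}\label{ode}
\big(Q^2+(p-1)S^2\big)\phi'(\theta)=(m-1)\Big(1-\frac{\sin2\phi}{\sin2\theta}\Big)-\gamma
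\end{equation}
in the triangle $0\le\phi\le\min\{\theta,\frac\pi2-\theta\}$, $0<\theta<\frac\pi2$. The right side is bounded there. It is positive for $\phi=0$ and negative for $\phi=\theta$. So solutions can leave the triangle only through the side $\theta+\phi=\pi/2$. A limit of solutions starting at $(\theta_1,0)$, with $\theta_1\to0$, is a Lipschitz solution with $\phi(0)=0$.

This solution reaches the side $\theta+\phi=\pi/2$ at some first $\theta_0<\pi/2$. Otherwise, put $t=\pi/2-\theta$ and $y=\phi/t\in[0,1)$. As $t\to0$, \eqref{ode} gives
\[
t\frac{dy}{dt}=-\frac{(m-1-\gamma)(1-y)+(p-1-\gamma)y}{p-1}+o(1)\le-c<0,
\]
which is impossible for bounded $y$.

At $\theta_0$, \eqref{ode} gives $\phi'=\tau-1$. So $Q$ has a simple zero at $\theta_0$, and $1-\tau+\phi'$ vanishes there. Therefore
\[
\varrho(\theta)=\exp\int_0^\theta(1-\tau+\phi')\,\frac SQ
\]
is positive and Lipschitz on $[0,\theta_0]$.

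Let $|x'|=|x|\cos\theta$ and $|x''|=|x|\sin\theta$, and set $U=\tau^{-1}|x|^\tau\varrho Q$ for $\theta\le\theta_0$. In the variables $(|x'|,|x''|)$, its gradient is $|x|^{\tau-1}\varrho\,(\cos\phi,-\sin\phi)$. Hence
\[
\Delta_pU=|x|^{-\gamma-1}\varrho^{p-1}\Big[-(\gamma+\phi')Q-(p-1)S\frac{\varrho'}\varrho+(m-1)\frac{\sin(\theta-\phi)}{\sin\theta\cos\theta}\Big].
\]
Multiplying the bracket by $Q$ and using $2Q\sin(\theta-\phi)=\sin2\theta-\sin2\phi$, we see from \eqref{ode} that it vanishes. The set $\{x''=0,\ x'\ne0\}$ is removable, since it has codimension $m\ge2$ and $\nabla U$ is locally bounded.

Put $b=\tan\theta_0$, $P_+=\operatorname{diag}(I,b^{-2}I)$ and $P_-=\operatorname{diag}(b^{-2}I,I)$. Define $V=U(x',bx'')$ for $|x''|\le|x'|$, and $V=-U(x'',bx')$ elsewhere. Then $\div\sigma=0$ in each open cone. On the interface, if $\sigma$ has radial components $(\sigma_1,\sigma_2)$ from the positive side, it has components $(-\sigma_2,-\sigma_1)$ from the negative side. The normal is $(1,-1)/\sqrt2$, so the normal fluxes agree.
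\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:D}}]
All fields below are homogeneous of degree $p-1$ in $\xi$. Given $\e>0$, we will find a Lipschitz function $v$ and, for each large $T$, fields $\A_T$ and $\bff_T$ such that $v$ and $\bff_T$ are supported in $B_{1/2}$ and
\begin{equation}\label{block}
\div\A_T(x,Tv,\nabla v)=\div\bff_T\quad\text{in }\R^n,\qquad\int|\bff_T|^{q/(p-1)}\le\e\int|\nabla v|^q.
\end{equation}
By homogeneity, we may afterwards normalize $\|\nabla v\|_q=1$.

\medskip\noindent\emph{Step 1: construction for {\rm(ii)} and {\rm(iii)}.}
Take $m=\lceil p\rceil$ for (ii) and $m=2$ for (iii), and let $\tau=1-2m/q$. In both cases $2m\le n$ and Lemma~\ref{lm:cone} applies. Moreover, $\gamma q/(p-1)=2m$.

For small $r$, let $\eta\ge0$ be a cutoff on $\R^{2m}$, supported in $\{r\le|x|\le\frac14\}$ and equal to $1$ on $\{2r\le|x|\le\frac18\}$, with $\eta+|x||\nabla\eta|\le C$. Define
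\[
\hat\sigma_i=\frac1{2m-1-\gamma}\sum_j\partial_j\big[\eta\,(x_j\sigma_i-x_i\sigma_j)\big]=\eta\sigma_i+\frac{(x\cdot\nabla\eta)\sigma_i-(\sigma\cdot\nabla\eta)x_i}{2m-1-\gamma}.
\]
This field is divergence free. The difference $\ba_{\sgn V}(\nabla(\eta V))-\hat\sigma$ is supported in two dyadic annuli and is bounded by $C|x|^{-\gamma}$. So its $L^{q/(p-1)}$ norm stays bounded as $r\to0$, whereas $\int|\nabla(\eta V)|^q\ge c\log(1/r)$.

If $n=2m$, take $v=\eta V$. If $n>2m$, extend $P_\pm$ by the identity and take $v=\zeta\eta V$, where $\zeta\ge0$ is a fixed cutoff in the remaining variables, supported in a ball of radius $\frac14$. The field $\zeta^{p-1}(\hat\sigma,0)$ is still divergence free. By \eqref{mono}, the additional error is at most $C|(x',x'')|^{-\gamma+\min\{1,p-1\}}$, which lies in $L^{q/(p-1)}(B_1)$.

Finally, let $\A_T=\A=\vartheta(z)\ba_++(1-\vartheta(z))\ba_-$, where $\vartheta:\R\to[0,1]$ is Lipschitz, $\vartheta=1$ for $z\ge1$, and $\vartheta=0$ for $z\le-1$. As $T\to\infty$, $\A(Tv,\nabla v)$ converges to $\ba_{\sgn V}(\nabla v)$ boundedly and a.e. This gives \eqref{block}. Taking $u=Tv$ and $\F=T^{p-1}\bff_T$ proves (iii).

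\medskip\noindent\emph{Step 2: construction for {\rm(i)}.}
We use a staircase laminate, as in \cite{Fa}. Let $[a,b]$ be the $2\times n$ matrix with rows $ae_1$ and $be_2$. Since $q>p$, there is $\kappa\in(0,1)$ with
\[
\frac{1-\kappa}{2-\kappa}\cdot\frac{1-\kappa}{2^{p-1}-\kappa}=2^{-q}.
\]
Split $[a,b]$ into $[\kappa a,b]$ and $[2a,b]$, and split the latter into $[2a,\kappa b]$ and $[2a,2^{p-1}b]$. Both splittings are along rank-one lines, and the last matrix receives the fraction $2^{-q}$ of the mass. Start from $[1,1]$ and repeat $j$ times on the last matrix. The resulting laminate has atoms $[a,b]$ with $a\ge\kappa$ and $c\le b/a^{p-1}\le1/c$, where $c=c(p,q)$. The mean of $a^q$ is at least $j\kappa^q/2$.

By \cite[Lemma 3.2]{MS}, there is a Lipschitz map on $B_{1/8}$ with boundary values $(x_1,x_2)$ whose gradient lies arbitrarily close to the atoms, in the proportions prescribed by the laminate. Extend it by $(x_1,x_2)$, mollify it slightly, and multiply it by a fixed cutoff between $B_{1/4}$ and $B_{1/2}$. Call the result $(v,\tilde v)$.

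Let $g=\Gamma(\nabla v,\nabla\tilde v)$. Here $\Gamma$ is a smooth function on matrices, with values in $[c,1/c]$, equal to $b/a^{p-1}$ at the atoms and to $1$ where the first row has length at most $\kappa/2$. Put
\[
\bff=g|\nabla v|^{p-2}\nabla v-(\partial_2\tilde v,-\partial_1\tilde v,0,\dots,0).
\]
If the approximations are close enough, then $\int|\bff|^{q/(p-1)}\le C$ and $\int|\nabla v|^q\ge j/C$, with $C$ independent of $j$. Thus, for large $j$, \eqref{block} holds with $\bff_T=\bff$ and
\[
\A_T(x,z,\xi)=\big(1+g_z(x)\big)|\xi|^{p-2}\xi,\qquad g_z=(g-1)\,\chi(z-Tv).
\]
Here $\chi(t)=\min\{1,(1-\log|t|/\log L)_+\}$ with $L\ge e$, so that $\chi$ is $1$-Lipschitz.

We claim that, given $\delta'>0$, we can choose $L$ so that for all large $T$,
\begin{equation}\label{bmo}
\|g_z\|_{L^1}+[g_z]_{\mathrm{BMO}}\le C(n)\,\delta'\quad\text{for all }z.
\end{equation}
Choose $r_0$ so that, on each ball of radius $r\le r_0$ meeting $\supp(g-1)$, the oscillation of $g$ is at most $\delta'$ and some directional derivative of $v$ is at least $\kappa/4$. The image under $v$ of the normalized measure on such a ball has density at most $C/r$, and is supported in an interval of length $Cr$. Since $\log|t|\in\mathrm{BMO}(\R)$, the mean oscillation of $\chi(z-Tv)$ on the ball is at most $C/\log L$, uniformly in $z$ and $T$. Covering $\supp(g-1)$ by finitely many such balls also gives $\|g_z\|_{L^1}\le CL/T$. This controls the balls of radius larger than $r_0$, and \eqref{bmo} follows.

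\medskip\noindent\emph{Step 3: gluing.}
Let $q<n$, and take $v_k$ as in \eqref{block}, with $\e=2^{-k}$ and $\|\nabla v_k\|_q=1$. Choose disjoint balls $B_{r_k}(x_k)\subset B_1$, with $r_k\le4^{-k}$ so small that $T_k=r_k^{1-n/q}$ is as large as required above. Let $\bff_k$ be the corresponding field, and set
\[
u=\sum_kT_kv_k\Big(\frac{x-x_k}{r_k}\Big),\qquad\F=\sum_k\Big(\frac{T_k}{r_k}\Big)^{p-1}\bff_k\Big(\frac{x-x_k}{r_k}\Big).
\]
The $k$-th ball contributes $1$ to $\int|\nabla u|^q$, at most $2^{-k}$ to $\int G^q$, and at most $|B_{r_k}|^{1-p/q}$ to $\int|\nabla u|^p$. So $u\in W_0^{1,p}(B_1)$ and $G\in L^q$, but $\nabla u\notin L^q$. With the functions from Step 1, $u$ solves \eqref{ME} for the fixed field $\A(z,\xi)$. This proves (ii).

With the functions from Step 2, $u$ solves \eqref{ME} for
\[
\A(x,z,\xi)=\Big[1+\sum_kg_z^k\Big(\frac{x-x_k}{r_k}\Big)\Big]|\xi|^{p-2}\xi.
\]
Let $B$ be a ball. If $B$ meets the support of some $k$-th term and has radius less than $r_k/4$, then $B\subset B_{r_k}(x_k)$, and the BMO bound in \eqref{bmo} applies. Otherwise, all the balls $B_{r_k}(x_k)$ that contribute lie in $7B$, and the $L^1$ bound applies. Hence $\Theta(\A)\le C(n)\delta'$ for every $R$, which proves (i).
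\end{proof}

\end{document}
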